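\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Matching of infinitesimal isometries by rolling]
{A short proof of the matching property\\ for developable shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hornung, Lewicka and Pakzad showed that on a $\CC^{2N,1}$ developable
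surface without flat points, every $\CC^{2N-1,1}$ infinitesimal isometry
can be corrected to an isometry of order $N$. We prove this by solving one
linear ordinary differential equation and one scalar implicit equation.
The construction produces exact isometries, and it needs only the
regularity of the case $N=2$. It follows that for $\CC^{4,1}$ surfaces the
linear bending theory is valid at all energy scalings $h^\beta$ with
$2<\beta<4$.

\medskip
\noindent{\sc Keywords.} developable surfaces, infinitesimal isometries,
matching property, thin shells

\noindent{\sc Mathematics Subject Classification.} 74K25, 74B20, 53A05
\end{abstract}

\maketitle

\section{Introduction}

When the elastic energy per unit thickness of a shell of thickness $h$ is
much smaller than $h^2$, its limiting displacement is an infinitesimal
isometry $V$ of the mid-surface $S$, and its rescaled energy is bounded
below by the linear bending energy of $V$ \cite{LMP1}. Attaining this bound
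is a geometric problem. The deformation $\mathrm{id}+\e V$ stretches $S$ at
order $\e^2$, and at energies above $h^4$ this stretching has to be reduced
by a correction. The existence of such corrections is called the
{\it matching property}. Matching to exact isometries was used for plates in
\cite{FJM2} and for elliptic shells in \cite{LMP2}.

For developable surfaces with nonvanishing mean curvature, Hornung, Lewicka
and Pakzad \cite[Theorem 5.2]{HLP} proved that the change of metric can be
reduced to $\OO(\e^{N+1})$ by a correction of size $\e^2$ in $\CC^{1,1}$,
provided that $S\in\CC^{2N,1}$ and $V\in\CC^{2N-1,1}$. They build a solution
operator for the equation $\sym\nabla w=B$ from the Saint-Venant
compatibility condition and Korn's inequality, sharpen its bounds through a
cancellation of third derivatives, and apply it $N-1$ times. Each
application costs two derivatives. The same iteration is used in \cite{QY}.

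\medskip

The proof given here has no iteration and does not use the equation
$\sym\nabla w=B$. A plane rolling over $S$ rotates at each instant about one
of its own lines, and this rotation is recorded by an affine function
$\ell(t,\cdot)$ which vanishes on that line. Conversely, {\it every} curve
of affine functions generates a rolling motion, whose envelope is isometric
to the plane wherever it is regular. In this variable there is therefore no
isometry constraint left. We show that $V$ corresponds to a second curve $m$
of affine functions, and we roll the plane according to $\ell+\e m$. This
gives an exact isometry as soon as $S\in\CC^{4,1}$ and $V\in\CC^{3,1}$, and
so settles all orders $N$ together.

\medskip

Several ingredients come from earlier work. The description of developable
surfaces as envelopes of planes is classical \cite[Section 3-5]{dC}, and so
is the kinematics of rolling \cite{No}. That the normal component of $V$ is
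affine along the rulings is shown in \cite[Theorem 4.1]{HLP}; see also
\cite{Yao}. Lemma \ref{chart} is the chart regularity lemma of \cite{HLP},
which we reprove. The recovery sequence of the last section follows the
ansatz of \cite{FJMM, LMP2, HLP}.

Nor is exact continuation a new phenomenon. Hornung \cite{Ho1} proved that
infinitesimal bendings of nondegenerate intrinsically flat surfaces are,
given enough regularity, velocity fields of exact bendings. We know that
paper only through the account in \cite[Section 4]{Ho2}, and so do not
compare its hypotheses or its method with ours. For isometric immersions of
a square clamped along one edge, a parametrization by two functions of one
variable is given in \cite{BMP}, where a loss of derivatives is overcome in
the smooth category by the Nash--Moser theorem. Our contribution is a short
elementary argument which yields the $\CC^{1,1}$ remainder bound of
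\cite{HLP} within the regularity assumed there. It uses no result from these
papers.

Section \ref{sec_dev} fixes the setting and describes the rolling motion.
Section \ref{sec_inf} associates the curve $m$ to $V$. The matching property
is Theorem \ref{main} in section \ref{sec_match}, and the statement of
\cite{HLP} is Corollary \ref{order}. The remainder of the paper is not
needed for these results. It deduces the density of regular infinitesimal
isometries and, in section \ref{sec_gamma}, the upper bound for the
$\Gamma$-limit.

\section{Developable surfaces and rolling motions}\label{sec_dev}

We work in the setting of \cite{HLP}. Let $\Gamma\in\CC^{1,1}([0,T],\RR^2)$
be a unit speed curve with normal $\nu=(\Gamma')^\perp$ and curvature
$\kappa$, so that $\Gamma''=\kappa\nu$ and $\nu'=-\kappa\Gamma'$. Given
positive Lipschitz functions $s^\pm$ on $[0,T]$, set:
$$M=\{(s,t):\ 0<t<T,\ -s^-(t)<s<s^+(t)\},\qquad
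\Phi(s,t)=\Gamma(t)+s\nu(t).$$
Assume that $\Phi$ maps $M$ injectively onto a bounded Lipschitz domain
$\Omega$. We denote by $\tau_0(x)$ the $t$-component of $\Phi^{-1}(x)$, and
we fix $0<s_0<\min s^\pm$. Given $\kappa_n\in L^2(0,T)$, let $\gamma$ be a
curve in $\RR^3$ with a positively oriented orthonormal frame
$(\gamma',v,n)$ satisfying:
\begin{equation}\label{frame}
\gamma''=\kappa v+\kappa_n n,\qquad v'=-\kappa\gamma',\qquad
n'=-\kappa_n\gamma',
\end{equation}
and define $u:\Omega\to\RR^3$ by:
\begin{equation}\label{defu}
u(\Phi(s,t))=\gamma(t)+sv(t).
\end{equation}

\begin{definition}
The surface $S=u(\Omega)$ is developable of class $\CC^{k,1}$ when
$u\in\CC^{k,1}(\overline\Omega,\RR^3)$.
\end{definition}

With $\vec n=\partial_1u\times\partial_2u$, the condition on the mean
curvature reads:
\begin{equation}\label{H}
H:=\vec n\cdot\Delta u\neq0\quad\mbox{ on }\overline\Omega.
\end{equation}
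As in \cite{HLP}, maps on $S$ are identified with their compositions with
$u$, so the identity of $S$ becomes $u$ itself. All our domains are bounded
and Lipschitz, hence $\CC^{k,1}=W^{k+1,\infty}$, and regularity is always
meant up to the boundary.

{\it Except in Corollary \ref{order}, we assume from now on that $S$ is
developable of class $\CC^{4,1}$ and satisfies \eqref{H}.}

\begin{lemma}\label{chart}
The map $u$ is an isometric immersion, $\kappa,\kappa_n\in\CC^{2,1}$, and
for some $c>0$:
\begin{equation}\label{lower}
|\kappa_n(t)|\geq c,\qquad 1-s\kappa(t)\geq c\qquad\forall (s,t)\in M.
\end{equation}
The frame $(\gamma',v,n)$ and the maps $\Phi$, $\Phi^{-1}$ are of class
$\CC^{3,1}$.
\end{lemma}

\begin{proof}
Since $1-s\kappa\neq0$ almost everywhere, differentiating \eqref{defu} gives
$\nabla u(\Phi)=\gamma'\otimes\Gamma'+v\otimes\nu$. Thus $u$ is isometric
and $\vec n(\Phi)=n$. Differentiating the last identity and using
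$H=-\nabla\vec n:\nabla u$, we find $(1-s\kappa)H(\Phi)=\kappa_n$ for almost
every $t$ and all $s$. Equivalently:
$$\kappa_n=H(\Gamma),\qquad 1-s\kappa=\frac{H(\Gamma)}{H(\Gamma+s\nu)}.$$
The function $H\in\CC^{2,1}$ has constant sign and is bounded away from
zero, which proves \eqref{lower}. Take $s=s_0$. If $\nu\in\CC^{j,1}$ with
$j\leq2$, these formulas give $\kappa,\kappa_n\in\CC^{j,1}$, and then
$\nu\in\CC^{j+1,1}$. Starting from $j=0$ we reach
$\kappa,\kappa_n\in\CC^{2,1}$ and $\nu\in\CC^{3,1}$. The last assertion
follows from \eqref{frame} and from $|\det\nabla\Phi|=1-s\kappa\geq c$.
\end{proof}

We regard $\RR^2$ as the horizontal plane $\RR^2\times\{0\}$ in $\RR^3$. Let
$SE(3)$ be the group of proper rigid motions, and $se(3)$ its Lie algebra of
velocity fields $y\mapsto\omega\times y+q$. Both consist of $4\times4$
matrices once points are written as $(y,1)$ and vectors as $(y,0)$. In
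particular, they act on vectors through their linear parts, which are
respectively rotations and skew-symmetric matrices.

Let $\Aff$ be the three-dimensional space of affine functions on $\RR^2$.
For $m\in\Aff$ define $\Lambda[m]\in se(3)$ by:
$$\Lambda[m](x,x_3)=m(x)e_3-x_3\nabla m,\qquad\mbox{so that }\
\Lambda[m]x=m(x)e_3\quad\forall x\in\RR^2.$$
Every element of $se(3)$ is uniquely the sum of some $\Lambda[m]$ and of a
horizontal field $(x,x_3)\mapsto\alpha x^\perp+q$, with $\alpha\in\RR$ and
$q\in\RR^2$.

The motion of a plane rolling over $S$ is the curve
$g\in\CC^{3,1}([0,T],SE(3))$ given by:
$$g(t)(x,x_3)=\gamma+\sigma\gamma'+\rho v+x_3n,\qquad
\sigma=(x-\Gamma)\cdot\Gamma',\quad\rho=(x-\Gamma)\cdot\nu.$$
By \eqref{defu} and the formula for $\nabla u$ above:
\begin{equation}\label{ug}
u(x)=g(\tau_0(x))\,x,\qquad\partial_iu(x)=g(\tau_0(x))\,e_i.
\end{equation}
Since $\partial_t\sigma=\kappa\rho-1$ and $\partial_t\rho=-\kappa\sigma$,
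equations \eqref{frame} give
$g'(t)(x,x_3)=\kappa_n\sigma n-x_3\kappa_n\gamma'$, that is:
\begin{equation}\label{roll}
g'=g\,\Lambda[\ell],\qquad\mbox{where }\
\ell(t,x)=\kappa_n(t)\,(x-\Gamma(t))\cdot\Gamma'(t).
\end{equation}
Here $\ell\in\CC^{2,1}([0,T],\Aff)$. At $x=\Phi(s,t)$ we have $\sigma=0$ and
$\partial_t\ell=-\kappa_n(1-s\kappa)$, so by \eqref{lower}:
\begin{equation}\label{simple}
\ell(\tau_0(x),x)=0,\qquad|\partial_t\ell(\tau_0(x),x)|\geq c^2
\qquad\forall x\in\Omega.
\end{equation}

\section{Infinitesimal isometries as curves of affine functions}
\label{sec_inf}

The space of infinitesimal isometries of $S$ is:
$$\VV=\big\{V\in W^{2,2}(\Omega,\RR^3):\
\sym\big((\nabla u)^T\nabla V\big)=0\big\}.$$
Its elements move each ruling rigidly, in the following precise sense.

\begin{proposition}\label{structure}
A field $V$ belongs to $\VV$ if and only if:
\begin{equation}\label{rep}
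V(x)=\xi(\tau_0(x))\,u(x)\qquad\mbox{and}\qquad\xi'g=g\,\Lambda[m],
\end{equation}
for some $\xi\in W^{2,2}((0,T),se(3))$ and $m\in W^{1,2}((0,T),\Aff)$.
If $V\in\VV\cap\CC^{3,1}$, one can take $m\in\CC^{2,1}$.
\end{proposition}

\begin{proof}
{\bf 1.} Let $V\in\VV$ and $Z=V\circ\Phi$. The $s$ and $t$ derivatives of
$u\circ\Phi$ are $v$ and $(1-s\kappa)\gamma'$, hence:
$$Z_s\cdot v=0,\qquad(1-s\kappa)Z_s\cdot\gamma'+Z_t\cdot v=0,\qquad
Z_t\cdot\gamma'=0.$$
The first equation gives $Z_{ss}\cdot v=0$ and
$Z_{st}\cdot v=\kappa Z_s\cdot\gamma'$. The $s$-derivative of the second
then reduces to $Z_{ss}\cdot\gamma'=0$. The third gives
$Z_{sst}\cdot\gamma'=0$ in distributions, and so:
$$0=\partial_t(Z_{ss}\cdot\gamma')=Z_{ss}\cdot\gamma''
=\kappa_n\,Z_{ss}\cdot n.$$
Therefore $Z_{ss}=0$, that is $Z=X(t)+sY(t)$, with $Y\cdot v=0$. Set:
\begin{equation}\label{xi}
\xi(t)y=X(t)+\big(v(t)\times Y(t)\big)\times\big(y-\gamma(t)\big).
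\end{equation}
As $(v\times Y)\times v=Y$, we get $\xi(t)(\gamma+sv)=X+sY$, which is the
first identity in \eqref{rep}. The functions $X$ and $Y$ are linear
combinations of the averages of $Z(\cdot,t)$ over $(-s_0,0)$ and $(0,s_0)$.
Hence $\xi\in W^{2,2}$, and $\xi\in\CC^{3,1}$ when $V\in\CC^{3,1}$.

\smallskip

{\bf 2.} Now let $V=\xi(\tau_0)u$ for an arbitrary
$\xi\in W^{2,2}((0,T),se(3))$. Decompose $g^{-1}\xi'g\in se(3)$ into
$\Lambda[m(t)]$ and a horizontal field $p(t,x)=\alpha(t)x^\perp+q(t)$.
Note that $m\in W^{1,2}$, and $m\in\CC^{2,1}$ when $\xi\in\CC^{3,1}$.
In the formula:
$$\partial_iV=\xi(\tau_0)\,\partial_iu+(\partial_i\tau_0)\,\xi'(\tau_0)\,u,$$
the first term produces no strain, because $\xi$ is skew-symmetric on
vectors. By \eqref{ug}:
$$\sym\big((\nabla u)^T\nabla V\big)(x)
=\sym\big(p(\tau_0(x),x)\otimes\nabla\tau_0(x)\big).$$
Since $\nabla\tau_0\neq0$, we see that $V\in\VV$ exactly when each
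$p(t,\cdot)$ vanishes on the segment $\{\tau_0=t\}$. A field
$\alpha x^\perp+q$ with two distinct zeros is identically zero. So
$V\in\VV$ if and only if $g^{-1}\xi'g=\Lambda[m]$.
\end{proof}

\section{Exact matching and density}\label{sec_match}

\begin{theorem}\label{main}
Let $S$ be developable of class $\CC^{4,1}$ and satisfy \eqref{H}. For every
$V\in\VV\cap\CC^{3,1}$ there are $\e_0>0$ and a family
$\{w_\e\}_{|\e|<\e_0}$, bounded in $\CC^{1,1}(\overline\Omega,\RR^3)$, such
that:
$$u_\e=u+\e V+\e^2w_\e\qquad\mbox{satisfies}\qquad
(\nabla u_\e)^T\nabla u_\e=\Id\quad\mbox{in }\Omega.$$
\end{theorem}

\begin{proof}
{\bf 1.} Take $\xi$ and $m\in\CC^{2,1}$ from Proposition \ref{structure}.
Extend $\ell$ and $m$ to $\CC^{2,1}$ curves $[-1,T+1]\to\Aff$, for instance
by their Taylor polynomials at $0$ and $T$. For $|\e|\leq1$, solve on this
interval the linear equation:
\begin{equation}\label{ode}
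g_\e'=g_\e\,\Lambda[\ell+\e m],\qquad g_\e(0)=\exp(\e\xi(0))\,g(0).
\end{equation}
Its coefficient lies in $se(3)$, so $g_\e(t)\in SE(3)$. The solution is
smooth in $\e$, and by \eqref{ode} each of its $\e$-derivatives is bounded
in $\CC^{3,1}([-1,T+1])$. In particular $g_\e(t)$ and $\partial_\e g_\e(t)$
are $\CC^{2,1}$ functions of $(\e,t)$. On $[0,T]$ we have:
\begin{equation}\label{var}
g_0=g,\qquad\partial_\e g_\e|_{\e=0}=\xi g.
\end{equation}
Indeed, the first identity follows from \eqref{roll}. By \eqref{ode},
\eqref{roll} and \eqref{rep}, both sides of the second solve
$F'=F\Lambda[\ell]+g\Lambda[m]$ with $F(0)=\xi(0)g(0)$.

\smallskip

{\bf 2.} The new rulings are the zero lines of
$L(\e,t,x)=\ell(t,x)+\e m(t,x)$. Since $\partial_tL$ is Lipschitz,
\eqref{simple} provides $\delta\in(0,1)$ such that $|\partial_tL|\geq c^2/2$
whenever $x\in\Omega$, $|t-\tau_0(x)|\leq\delta$ and $|\e|\leq\delta$.
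Moreover $|L(\e,\tau_0(x),x)|\leq C|\e|$. Hence, for $\e_0$ small and every
$(\e,x)\in D=(-\e_0,\e_0)\times\Omega$, there is a unique $\tau=\tau(\e,x)$
with:
$$L(\e,\tau,x)=0,\qquad|\tau-\tau_0(x)|<\delta.$$
Clearly $\tau(0,\cdot)=\tau_0$. As $L\in\CC^{2,1}$ and the lower bound on
$|\partial_tL|$ is uniform, the implicit function theorem gives
$\tau\in\CC^{2,1}(\overline D)$.

\smallskip

{\bf 3.} Define:
$$U(\e,x)=g_\e(\tau(\e,x))\,x.$$
By \eqref{ode} we have $g_\e'(t)x=L(\e,t,x)\,g_\e(t)e_3$, which vanishes at
$t=\tau$. So the derivatives of $\tau$ drop out of the chain rule:
\begin{equation}\label{dU}
\partial_iU=g_\e(\tau)\,e_i\quad(i=1,2),\qquad
\partial_\e U=(\partial_\e g_\e)(\tau)\,x.
\end{equation}
The first formula says that $u_\e=U(\e,\cdot)$ is an isometric immersion.
The right hand sides in \eqref{dU} are of class $\CC^{2,1}$, whence
$U\in\CC^{3,1}(\overline D)$. By \eqref{var}, \eqref{ug} and \eqref{rep} we
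have $U(0,\cdot)=u$ and $\partial_\e U(0,\cdot)=\xi(\tau_0)u=V$. Taylor's
formula now yields $u_\e=u+\e V+\e^2w_\e$, where:
$$w_\e=\int_0^1(1-\theta)\,\partial_\e^2U(\theta\e,\cdot)\,\mathrm{d}\theta,
\qquad\|w_\e\|_{\CC^{1,1}(\overline\Omega)}
\leq C\|U\|_{\CC^{3,1}(\overline D)}.$$
This proves the theorem.
\end{proof}

The matching theorem of \cite{HLP} is an immediate consequence.

\begin{corollary}\label{order}
Let $N\geq1$, let $S$ be developable of class $\CC^{2N,1}$ and satisfy
\eqref{H}, and let $V\in\VV\cap\CC^{2N-1,1}$. Then there is a family $w_\e$,
bounded in $\CC^{1,1}$, for which the $\CC^{1,1}$ maps
$u_\e=u+\e V+\e^2w_\e$ form an isometry of order $N$:
$$\|(\nabla u_\e)^T\nabla u_\e-\Id\|_{L^\infty}=\OO(\e^{N+1})
\quad\mbox{ as }\e\to0.$$
\end{corollary}

\begin{proof}
For $N=1$ take $w_\e=0$. For $N\geq2$ Theorem \ref{main} applies, and the
left hand side is zero.
\end{proof}

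\begin{remark}
The values of $V$ on a ruling determine $\xi(t)$ only up to a rotation about
that ruling. The choice \eqref{xi} involves no derivative of $V$ across the
rulings. The usual rotation field of $V$ would cost one more derivative, and
the argument would then miss the case $N=2$.
\end{remark}

The representation \eqref{rep} also gives the density result needed for the
application to shells.

\begin{proposition}\label{density}
The space $\VV\cap\CC^{3,1}$ is dense in $\VV$ for the $W^{2,2}$ norm.
\end{proposition}

\begin{proof}
Write $V\in\VV$ as in \eqref{rep}, and take smooth $m_k\to m$ in $W^{1,2}$.
The curves:
$$\xi_k(t)=\xi(0)+\int_0^tg\,\Lambda[m_k]\,g^{-1}$$
are of class $\CC^{3,1}$ and converge to $\xi$ in $W^{2,2}$. By Lemma
\ref{chart}, the fields $V_k=\xi_k(\tau_0)u$ are of class $\CC^{3,1}$ and
converge to $V$ in $W^{2,2}$. By Proposition \ref{structure} they belong to
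$\VV$.
\end{proof}

\section{The $\Gamma$-limit for thin developable shells}\label{sec_gamma}

Let $\Psi(x,z)=u(x)+z\vec n(x)$ and $S^h=\Psi(\Omega\times(-h/2,h/2))$.
As in \cite{HLP}, we assume that for some small $h_0>0$ the map $\Psi$
parametrizes $S^{h_0}$ diffeomorphically, so that the projection
$\pi(\Psi(x,z))=u(x)$ is well defined. The energy of
$u^h\in W^{1,2}(S^h,\RR^3)$ is:
$$E^h(u^h)=\frac1h\int_{S^h}W(\nabla u^h).$$
Here $W:\RR^{3\times3}\to[0,\infty]$ is of class $\CC^2$ near $SO(3)$, and
for some $c_0>0$, all $F$ and all $R\in SO(3)$:
$$W(R)=0,\qquad W(RF)=W(F),\qquad W(F)\geq c_0\,\mathrm{dist}^2(F,SO(3)).$$
These conditions imply that $\QQ_3(F)=D^2W(\Id)(F,F)$ depends only on
$\sym F$ and is positive definite on symmetric matrices \cite{FJM1}. For a
$2\times2$ matrix $b$, and for $V\in\VV$, put:
\begin{gather*}
\QQ_2(x,b)=\min\big\{\QQ_3(F):\
\partial_iu(x)\cdot F\partial_ju(x)=b_{ij}\ \mbox{ for }i,j=1,2\big\},\\
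\mathcal{I}(V)=\frac1{24}\int_\Omega
\QQ_2\big(x,[\vec n\cdot\partial^2_{ij}V]\big)\,\mathrm{d}x.
\end{gather*}
This is the functional of \cite{LMP1, HLP}. There the argument of $\QQ_2$ is
the tangential part of $\nabla(A\vec n)-A\nabla\vec n$, where $A$ is the
skew-symmetric field with $\partial_jV=A\partial_ju$. As $\partial^2_{ij}u$
is normal to $S$, its entries are
$\partial_ju\cdot(\partial_iA)\vec n=-\vec n\cdot\partial^2_{ij}V$, and the
sign does not affect $\QQ_2$.

\begin{theorem}\label{limsup}
Let $S$ be developable of class $\CC^{4,1}$ and satisfy \eqref{H}, and let
$0<e^h=o(h^2)$. For every $V\in\VV$ there are $u^h\in W^{1,2}(S^h,\RR^3)$
such that, as $h\to0$:
\begin{itemize}
\item[(i)] the maps $y^h(\Psi(x,z))=u^h(\Psi(x,hz/h_0))$ converge to $\pi$
in $W^{1,2}(S^{h_0})$;
\item[(ii)] $\displaystyle V^h=\frac{h}{h_0\sqrt{e^h}}\int_{-h_0/2}^{h_0/2}
\big(y^h(\Psi(\cdot,z))-u\big)\,\mathrm{d}z$ converges to $V$ in
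$W^{1,2}(\Omega)$;
\item[(iii)] $E^h(u^h)/e^h$ converges to $\mathcal{I}(V)$.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf 1.} Since $\mathcal{I}$ is continuous on $W^{2,2}$, Proposition
\ref{density} and a diagonal argument reduce the claim to
$V\in\VV\cap\CC^{3,1}$. Put $\e=\sqrt{e^h}/h$, which tends to $0$, and take
$u_\e$ from Theorem \ref{main}. Let $\vec n_\e$ be its unit normal and
$R_\e=(\partial_1u_\e,\partial_2u_\e,\vec n_\e)\in SO(3)$. Consider the
matrices:
$$a_\e=[\vec n_\e\cdot\partial^2_{ij}u_\e],\qquad
b=[\vec n\cdot\partial^2_{ij}V],$$
completed by zeros to size $3\times3$ where needed. The unit vectors
$\vec n_\e$ and $\vec n$ differ by $\OO(\e)$, so
$(\vec n_\e-\vec n)\cdot\vec n=\OO(\e^2)$. Since $\partial^2_{ij}u$ is normal
and $w_\e$ is bounded in $\CC^{1,1}$, we obtain uniformly on $\Omega$:
\begin{equation}\label{sff}
R_\e=R_0+\OO(\e),\qquad a_\e=a_0+\e b+\OO(\e^2).
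\end{equation}
Let $d(x)\in\RR^3$ minimize $\QQ_3(F)$ among the matrices
$F=-R_0bR_0^T+d\otimes\vec n$, so that $\QQ_3(F)=\QQ_2(x,b)$. The field $d$
solves a uniformly positive definite linear system with Lipschitz data, so
it is Lipschitz. Define:
$$u^h(\Psi(x,z))=u_\e(x)+z\vec n_\e(x)+\frac{\e z^2}{2}d(x).$$
Then $y^h\circ\Psi=u+\OO(\e+h)$ in $W^{1,\infty}$, and
$V^h=V+\e w_\e+h^2d/24$. This proves (i) and (ii).

\smallskip

{\bf 2.} As $u$ and $u_\e$ are exact isometries, for $|z|<h/2$ we have:
$$\nabla\Psi=R_0(\Id-za_0),\qquad
\nabla(u^h\circ\Psi)=R_\e(\Id-za_\e)+\e z\,d\otimes e_3+\OO(\e h^2).$$
Together with \eqref{sff}, this gives:
$$R_0R_\e^T\,(\nabla u^h)\circ\Psi=\Id+\e zF+\OO\big(\e h(\e+h)\big).$$
By frame indifference and Taylor expansion of $W$ at $\Id$, uniformly in
$(x,z)$:
$$W\big((\nabla u^h)\circ\Psi\big)=\frac{\e^2z^2}{2}\,\QQ_2(x,b)+o(\e^2h^2).$$
Now (iii) follows by integration, because $\det\nabla\Psi=1+\OO(h)$,
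$\e^2h^2=e^h$, and the mean of $z^2$ over $(-h/2,h/2)$ is $h^2/12$.
\end{proof}

Theorem \ref{limsup} contains \cite[Theorem 6.2]{HLP}, which assumes
$S\in\CC^{2N,1}$ and $e^h=o(h^{2+2/N})$ for some $N\geq2$. The corresponding
lower bound is due to \cite{LMP1}; see \cite[Theorem 6.1]{HLP}. It applies
when $e^h/h^\beta$ has a positive finite limit for some $2<\beta<4$, and
states the following. If $E^h(u^h)\leq Ce^h$, then, after composing $u^h$
with rigid motions and passing to a subsequence, (i) and (ii) hold for some
$V\in\VV$, and $\liminf E^h(u^h)/e^h\geq\mathcal{I}(V)$. Thus for
$\CC^{4,1}$ developable surfaces satisfying \eqref{H}, the functional
$\mathcal{I}$ is the $\Gamma$-limit throughout the range $2<\beta<4$.

\end{document}
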